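\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Entropy Decay in Defective Fokker-Planck Equations]{An Elementary Proof of the Sharp Entropy Decay in Defective Fokker-Planck Equations}
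\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give an elementary proof of a theorem of Arnold, Einav and W\"ohrer on the sharp decay of the $p$-entropies, $1<p\leq 2$, in Fokker-Planck equations with a linear and possibly defective drift. We show that the kernel of the equation, divided by the equilibrium, converges to $1$ in $L^q$ as fast as the solutions of the drift ODE converge to zero. One application of H\"older's inequality transfers this rate to the entropy. No Fisher information, spectral analysis of the generator, hypercontractivity theorem, or Poincar\'e or Sobolev-type inequality is needed. The resulting bound is explicit, is linear in the initial entropy, and allows for degenerate diffusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}
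A Fokker-Planck equation describes a density that is spread by diffusion and confined by a drift. When the drift is linear it takes the form
\begin{equation}\label{eq:FP}
\partial_t f(t,x)=\operatorname{div}\pa{\D\nabla f(t,x)+\CC xf(t,x)},\qquad t>0,\ x\in\R^d,
\end{equation}
with constant real matrices $\D$ and $\CC$. The customary assumptions are:
\begin{enumerate}[(A)]
\item $\D$ is symmetric and positive semi-definite.
\item $\CC$ is \textit{positive stable}, i.e.\ its spectrum lies in the open right half-plane.
\item The only $\CC^T$-invariant subspace of $\ker\D$ is $\{0\}$.
\end{enumerate}
Conditions (A) and (C) hold whenever $\D$ is positive definite. Under (A)--(C) the equation has a unique unit mass equilibrium $f_\infty$, which is a Gaussian. We measure the distance to it with the following functionals.

\begin{definition}
Let $1<p\leq 2$. The \textit{$p$-entropy} of a probability density $f$ is
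$$e_p\pa{f|f_\infty}:=\int_{\R^d}\psi_p\pa{\frac{f(x)}{f_\infty(x)}}f_\infty(x)dx,\qquad \psi_p(s):=\frac{s^p-p(s-1)-1}{p(p-1)}.$$
\end{definition}

Throughout, $\mu>0$ is the smallest real part of an eigenvalue of $\CC$, and $n+1$ is the size of the largest Jordan block whose eigenvalue has real part $\mu$.\footnote{Defining $n$ through the difference between algebraic and geometric multiplicities can only increase it. The upper bounds below then remain true, with constants at most doubled.} Arnold and Erb \cite{AE} proved that the entropies decay like $e^{-2\mu t}$ when $n=0$, and with any smaller exponential rate in the \textit{defective} case $n>0$. The main theorem of Arnold, Einav and W\"ohrer in \cite{AEW22} gives the sharp behaviour.

\begin{theorem}[{\cite[Theorem 1.4]{AEW22}}]\label{thm:AEW}
Suppose that $\D$ is positive definite, $\CC$ is positive stable and $1<p\leq 2$. Let $f(t)$ solve \eqref{eq:FP}, starting from a probability density $f_0$ with $E:=e_p\pa{f_0|f_\infty}<\infty$. For every $\epsilon>0$ there is an explicit constant $\mathcal{C}_{p,\epsilon}$, independent of $f_0$, such that for all $t\geq 0$
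$$e_p\pa{f(t)|f_\infty}\leq \mathcal{C}_{p,\epsilon}\max\pa{E,\left[p(p-1)E+1\right]^{\frac{2}{p}(1+\epsilon(2-p))}}\pa{1+t^{2n}}e^{-2\mu t}.$$
When $p=2$ the right hand side can be replaced by $\mathcal{C}_2E\pa{1+t^{2n}}e^{-2\mu t}$, with a fixed constant $\mathcal{C}_2$.
\end{theorem}

Several routes to this rate are known.
\begin{itemize}
\item The proof in \cite{AEW22} applies the Bakry-Emery method to a Fisher information with two arguments. It also requires a decomposition of the solution, regularisation and interpolation estimates, and a convex Sobolev inequality.
\item Earlier, in \cite{AEW18}, the same authors treated $p=2$ with resolvent estimates and the Gearhart-Pr\"uss theorem, and passed to $p<2$ with a hypercontractivity theorem. The first step can be replaced by the result of Arnold, Schmeiser and Signorello \cite{ASS}, who computed the $L^2$ propagator norm by representing the flow on each space of Hermite functions as a tensor power of the drift ODE $\dot{x}=-\CC x$.
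\item Monmarch\'e \cite[Corollary 12]{Mo19} obtained the rate under (A)--(C), with a bound that is linear in the initial entropy, for a class of entropies that also contains Boltzmann's. His generalised $\Gamma$ calculus combines short time regularisation, the decay of a modified Fisher information, and a convex Sobolev inequality.
\end{itemize}
Each of these extracts the rate either from the gradient of the solution or from the spectral structure of the generator. We will see that it can be read directly from the formula for the solution.

\subsection{Main Results}
Write $\norm{\cdot}$ for the spectral norm of a matrix, and set
\begin{equation}\label{eq:K}
\K:=2\int_0^\infty e^{-\CC s}\D e^{-\CC^Ts}ds,\qquad a(t):=\norm{\K^{-1/2}e^{-\CC t}\K^{1/2}}.
\end{equation}
The matrix $\K$ is the covariance of $f_\infty$. We shall prove the following.

\begin{theorem}\label{thm:main}
Assume (A)--(C) and let $1<p\leq 2$. Let $f(t)$ solve \eqref{eq:FP}, starting from a probability density $f_0$ with finite $p$-entropy. Then for all $t\geq 0$
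\begin{equation}\label{eq:main}
e_p\pa{f(t)|f_\infty}\leq c_p\,a(t)^2\,e_p\pa{f_0|f_\infty},\qquad c_p:=\frac{256\cdot 3^{d(p-1)}}{(p-1)^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:main_rate}
e_p\pa{f(t)|f_\infty}\leq c_p\,\kappa\,e_p\pa{f_0|f_\infty}\pa{1+t^{2n}}e^{-2\mu t},
\end{equation}
where the constant $\kappa$, given in \eqref{eq:kappa}, depends only on $\CC$ and $\D$.
\end{theorem}

\begin{remark}
Two comments on the statement are in order.
\begin{itemize}
\item Both parts of Theorem \ref{thm:AEW} follow from \eqref{eq:main_rate}, with $\mathcal{C}_{p,\epsilon}=c_p\kappa$ for every $\epsilon$ and $\mathcal{C}_2=c_2\kappa$. The second entry of the maximum is not needed.
\item Up to the value of the constant, \eqref{eq:main_rate} is contained in Monmarch\'e's result. The contribution of this note is the proof.
\end{itemize}
\end{remark}

\subsection{An Outline of the Proof}
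Let $h_t:=f(t)/f_\infty$ and $d\gamma:=f_\infty dx$.
\begin{enumerate}[(i)]
\item The map $h_0\mapsto h_t$ has an explicit kernel $k$ with respect to $\gamma$. Since $k$ integrates to $1$ in each variable,
$$h_t(x)-1=\int_{\R^d}\pa{k(x,y)-1}\pa{h_0(y)-1}d\gamma(y).$$
\item The function $\log k$ is a quadratic polynomial with coefficients of order $a(t)$. Hence $k-1$ is of order $a(t)$ in $L^q$ once $a(t)$ is small (Lemma \ref{lem:kernel}).
\item H\"older's inequality in (i) then gives \eqref{eq:main}. As long as $a(t)$ is not small, Jensen's inequality suffices.
\end{enumerate}

The ingredients have precedents. Estimating a Markov operator by a norm of its centred kernel is classical: in $L^2$ it is the bound of the maximal correlation by the mean square contingency (see R\'enyi \cite{Re59}), and Esposito and Mondelli \cite{EM} give versions for other norms. The way we control $h_0-1$ by the entropy is adapted from the usual proof of Csisz\'ar-Kullback inequalities (see \cite[\S2.1]{DL}). The explicit kernel was estimated for large times in \cite{AEW18,AEW22}, where it served to gain integrability while the rate came from other arguments. The point here is that, after $1$ is subtracted, the kernel yields the sharp rate as well.

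\subsection{The Structure of the Work}
We recall the solution formula in \S\ref{sec:FP}, estimate its kernel in \S\ref{sec:kernel}, and prove Theorem \ref{thm:main} in \S\ref{sec:entropy}. Sharpness and the limits of the method are discussed in \S\ref{sec:final}. Appendix \ref{app:proofs} contains proofs of the two textbook facts that we use.

\section{Properties of the Fokker-Planck Equation}\label{sec:FP}
For a positive definite matrix $\M$, let
$$G_{\M}(x):=(2\pi)^{-d/2}(\det\M)^{-1/2}e^{-\frac12x^T\M^{-1}x}.$$
The first fact we need is the classical formula for the solution (see \cite[\S1]{Ho67}). The second is the decay of a matrix exponential.

\begin{lemma}\label{lem:classical}
Assume (A)--(C).
\begin{enumerate}[(i)]
\item For $t>0$ the matrix $\W(t):=2\int_0^te^{-\CC s}\D e^{-\CC^Ts}ds$ is positive definite, and the solution $f\in C\pa{[0,\infty);L^1(\R^d)}$ of \eqref{eq:FP} with datum $f_0$ is
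\begin{equation}\label{eq:solution}
f(t,x)=\int_{\R^d}G_{\W(t)}\pa{x-e^{-\CC t}y}f_0(y)dy.
\end{equation}
\item For $t\geq 0$ we have $a(t)^2\leq\kappa\pa{1+t^{2n}}e^{-2\mu t}$, with $\kappa$ as in \eqref{eq:kappa}.
\end{enumerate}
\end{lemma}

Splitting the integral in \eqref{eq:K} at $s=t$ gives
\begin{equation}\label{eq:split}
\K=\W(t)+e^{-\CC t}\K e^{-\CC^Tt}.
\end{equation}
As covariances add under convolution, \eqref{eq:solution} leaves $G_{\K}$ fixed. Thus $f_\infty=G_{\K}$.

The substitution $x=\K^{1/2}\widetilde{x}$ replaces $\CC$, $\D$ and $\K$ by $\K^{-1/2}\CC\K^{1/2}$, $\K^{-1/2}\D\K^{-1/2}$ and $\II$. It changes neither the entropies nor $a(t)$. In \S\ref{sec:kernel}--\S\ref{sec:final} we therefore assume that $\K=\II$, so that $\gamma$ is the standard Gaussian measure.

\section{The Kernel Relative to the Equilibrium}\label{sec:kernel}
Fix $t>0$ and abbreviate
$$\A:=e^{-\CC t},\qquad a:=a(t)=\norm{\A},\qquad \W:=\W(t)=\II-\A\A^T,$$
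where the last identity is \eqref{eq:split}. Dividing \eqref{eq:solution} by $f_\infty$ we obtain
\begin{equation}\label{eq:k}
h_t(x)=\int_{\R^d}k(x,y)h_0(y)d\gamma(y),\qquad k(x,y):=\frac{G_{\W}(x-\A y)}{G_{\II}(x)}.
\end{equation}
Since $G_{\W}$ has unit mass and $f_\infty$ is stationary,
\begin{equation}\label{eq:marginals}
\int_{\R^d}k(x,y)d\gamma(x)=1,\qquad \int_{\R^d}k(x,y)d\gamma(y)=1.
\end{equation}
The rate of convergence comes from the next estimate.

\begin{lemma}\label{lem:kernel}
If $q\geq 1$ and $4qa\leq 1$, then
$$\norm{k-1}_{L^q(\gamma\otimes\gamma)}\leq 4q\,3^{d/q}\,a.$$
\end{lemma}

\begin{proof}
Put $z:=x-\A y$ and $r^2:=\abs{x}^2+\abs{y}^2$, so that $\abs{z}^2\leq 2r^2$. By \eqref{eq:k},
\begin{align*}
2\log k(x,y)&=\abs{x}^2-z^T\W^{-1}z-\log\det\W\\
&=2x^T\A y-\abs{\A y}^2-z^T\pa{\W^{-1}-\II}z-\log\det\W.
\end{align*}
Every eigenvalue $w$ of $\W$ lies in $[1-a^2,1]$. As $a\leq\frac14$, it satisfies
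$$0\leq-\log w\leq\frac1w-1\leq\frac{a^2}{1-a^2}\leq\frac a3.$$
Estimating the four terms in order, we find that
$$2\abs{\log k}\leq ar^2+\frac a4r^2+\frac{2a}{3}r^2+\frac{a}{3}d\leq 2a\pa{r^2+d}.$$
By convexity, $e^{\theta u}-1\leq\theta\pa{e^u-1}$ for $\theta\in[0,1]$. With $\theta=4qa$ this gives
$$\abs{k-1}\leq e^{\abs{\log k}}-1\leq e^{a(r^2+d)}-1\leq 4qa\,e^{\frac{r^2+d}{4q}}.$$
The claim follows, since $\iint e^{(r^2+d)/4}d\gamma(x)d\gamma(y)=\pa{2e^{1/4}}^d\leq 3^d$.
\end{proof}

\section{The Convergence to Equilibrium in Entropy}\label{sec:entropy}
We first compare $\psi_p$ with a square.

\begin{lemma}\label{lem:psi}
For $1<p\leq 2$ and $s\geq 0$,
$$\frac{(s-1)^2}{2(1+s)^{2-p}}\leq\psi_p(s)\leq(s-1)^2.$$
\end{lemma}

\begin{proof}
We have $\psi_p(1)=\psi_p'(1)=0$ and $\psi_p''(s)=s^{p-2}$, so Taylor's formula reads
$$\psi_p(s)=(s-1)^2\int_0^1\frac{1-\theta}{(1-\theta+\theta s)^{2-p}}\,d\theta.$$
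Both bounds follow from $1-\theta\leq 1-\theta+\theta s\leq 1+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:classical}(ii) it is enough to prove \eqref{eq:main}, which is trivial at $t=0$. Fix $t>0$ and set
$$E:=e_p\pa{f_0|f_\infty}=\int_{\R^d}\psi_p(h_0)d\gamma,\qquad q:=\frac{2}{p-1}\geq 2,$$
so that $c_p=64q^23^{2d/q}$.

\medskip\noindent\textbf{Case 1: $4qa>1$.}
By \eqref{eq:k}, \eqref{eq:marginals} and Jensen's inequality,
$$e_p\pa{f(t)|f_\infty}\leq\iint k(x,y)\psi_p\pa{h_0(y)}d\gamma(y)d\gamma(x)=E\leq 16q^2a^2E\leq c_pa^2E.$$

\medskip\noindent\textbf{Case 2: $4qa\leq 1$.}
From \eqref{eq:k}, \eqref{eq:marginals} and $\int h_0d\gamma=1$ we get
$$h_t(x)-1=\int_{\R^d}\pa{k(x,y)-1}\pa{h_0(y)-1}d\gamma(y).$$
The lower bound in Lemma \ref{lem:psi} says that $\abs{h_0-1}\leq\pa{2\psi_p(h_0)}^{\frac12}(1+h_0)^{\frac{2-p}{2}}$. Since $\frac1q+\frac12+\frac{2-p}{2}=1$, H\"older's inequality yields
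\begin{align*}
\abs{h_t(x)-1}&\leq\norm{k(x,\cdot)-1}_{L^q(\gamma)}(2E)^{\frac12}\pa{\int_{\R^d}(1+h_0)d\gamma}^{\frac{2-p}{2}}\\
&\leq 2\sqrt{E}\,\norm{k(x,\cdot)-1}_{L^q(\gamma)}.
\end{align*}
Here the last integral equals $2$, and for $p=2$ the third factor is absent. We take the $L^q(\gamma)$ norm in $x$. The upper bound in Lemma \ref{lem:psi}, the fact that $q\geq 2$, and Lemma \ref{lem:kernel} give
\begin{equation}\label{eq:chain}
\begin{split}
e_p\pa{f(t)|f_\infty}&\leq\norm{h_t-1}_{L^2(\gamma)}^2\leq\norm{h_t-1}_{L^q(\gamma)}^2\\
&\leq 4E\norm{k-1}_{L^q(\gamma\otimes\gamma)}^2\leq c_pa^2E,
\end{split}
\end{equation}
as required.
\end{proof}

\section{Final Remarks}\label{sec:final}
The proof gives a gain of integrability at no extra cost. Since $\norm{h_t-1}^2_{L^2(\gamma)}$ is twice the $2$-entropy, \eqref{eq:chain} shows that
$$e_2\pa{f(t)|f_\infty}\leq\frac{c_p}{2}\,a(t)^2e_p\pa{f_0|f_\infty}\qquad\text{whenever }a(t)\leq\frac{p-1}{8}.$$
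Thus the eventual finiteness of the $2$-entropy, a separate step in \cite{AEW18,AEW22}, appears here as a by-product.

The dependence on time is optimal, as one sees from the shifted Gaussians used in \cite[\S6]{AE}. If $f_0=f_\infty(\cdot-v)$ then $f(t)=f_\infty(\cdot-\A v)$, and
$$\frac{e_p\pa{f(t)|f_\infty}}{e_p\pa{f_0|f_\infty}}=\frac{e^{p(p-1)\abs{\A v}^2/2}-1}{e^{p(p-1)\abs{v}^2/2}-1}.$$
This tends to $a(t)^2$ as $v\to 0$ along a direction in which $\A$ attains its norm. By the Jordan form, $a(t)^2$ is bounded below by a positive multiple of $\pa{1+t^{2n}}e^{-2\mu t}$.

The constant $c_p$ is not optimal, and a deeper input lowers it to $1$. For $\norm{\B}\leq 1$ let $T_{\B}$ map the law of $X$ to that of $\B X+(\II-\B\B^T)^{1/2}Z$, where $Z$ is an independent standard Gaussian vector. The solution operator factorises as $T_{\A}=T_{\A/a}T_{a\II}$, a device that goes back to Nelson \cite{Ne73}. The operator $T_{\A/a}$ preserves $\gamma$, so it does not increase the entropy. The operator $T_{a\II}$ is the flow for $\CC=\D=\II$ at time $-\log a$, which contracts $e_p$ by the factor $a^2$ owing to Beckner's inequality \cite{Be89}. A comparison of this kind is used for Gaussian quantum semigroups in \cite{LWW}. That argument presupposes the sharp decay in the symmetric case, whereas the proof above does not.

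Finally, $c_p$ blows up as $p\to 1$, so our proof does not reach the Boltzmann entropy, which lies outside Theorem \ref{thm:AEW} as well. Nor do we address the decay of the Fisher informations, which is established in \cite{AEW22} on the way to that theorem.

\appendix
\section{Additional Proofs}\label{app:proofs}
Here we work in the original coordinates.

\begin{proof}[Proof of Lemma \ref{lem:classical}]
(i) If $\xi^T\W(t)\xi=0$, then $\D e^{-\CC^Ts}\xi=0$ for $s\in[0,t]$. Differentiating at $s=0$ shows that the $\CC^T$-invariant space spanned by the vectors $(\CC^T)^j\xi$, $j\geq 0$, lies in $\ker\D$. Hence $\xi=0$ by (C). So $\W(t)$ is positive definite, and so is $\K\geq\W(t)$.

The Fourier transform $\widehat{f}(t,\xi)=\int e^{-i\xi\cdot x}f(t,x)dx$ is continuous, and \eqref{eq:FP} becomes
$$\partial_t\widehat{f}+\pa{\CC^T\xi}\cdot\nabla_\xi\widehat{f}=-\pa{\xi^T\D\xi}\widehat{f}$$
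in the sense of distributions. Equivalently, the function
$$\widehat{f}\pa{t,e^{\CC^Tt}\eta}\exp\pa{\int_0^t\eta^Te^{\CC s}\D e^{\CC^Ts}\eta\,ds}$$
does not depend on $t$. Taking $\eta=e^{-\CC^Tt}\xi$ we obtain
$$\widehat{f}(t,\xi)=e^{-\frac12\xi^T\W(t)\xi}\,\widehat{f_0}\pa{e^{-\CC^Tt}\xi},$$
which is the Fourier transform of \eqref{eq:solution}. Letting $t\to\infty$ also shows that there is no unit mass equilibrium other than $G_{\K}$.

(ii) Write $\K^{-1/2}\CC\K^{1/2}=\V\J\V^{-1}$, where $\J$ is the Jordan form of $\CC$. Choose $\delta\in(0,1]$ such that each eigenvalue has real part equal to $\mu$ or at least $\mu+\delta$. A Jordan block of size $m$ with eigenvalue $\lambda$ gives a block of $e^{-\J t}$ of norm at most
$$e^{-t\Re\lambda}\sum_{j=0}^{m-1}\frac{t^j}{j!}.$$
If $\Re\lambda=\mu$, then $m\leq n+1$ and the sum is at most $e\max(1,t^n)$. Otherwise we bound the sum by $\delta^{1-d}e^{\delta t}$. In both cases the norm is at most $e\,\delta^{1-d}\max(1,t^n)e^{-\mu t}$. As $a(t)\leq\norm{\V}\norm{\V^{-1}}\norm{e^{-\J t}}$, the claim holds with
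\begin{equation}\label{eq:kappa}
\kappa:=\pa{e\,\delta^{1-d}\norm{\V}\norm{\V^{-1}}}^2.
\end{equation}
This finishes the proof.
\end{proof}

\end{document}
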